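\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum heat waves without Lorentz symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional condensate that is unzipped by a supersonic `knife' emits a hot and a cold sound wave. Their temperatures are known for a strictly linear spectrum, where a Lorentz boost solves the problem and predicts an infinitely hot sonic boom. We solve the steady emission problem exactly for a general dispersion relation, at any knife speed $v$, and for a tanh profile of any width. All Bogoliubov probabilities are elementary functions of the points where a straight line crosses the dispersion curves of the split and unsplit systems. Above the sound speed $c$, the two waves have temperatures $(v\pm c)\kappa/4$, with $\kappa$ given in closed form. Their ratio thus keeps its relativistic value, while their magnitude does not. On a lattice the hot temperature saturates as $v\to c$, and in a Bose gas it vanishes. We also find the ground-state fidelity exactly: its decay rate equals the golden-rule rate averaged over all masses between the initial and final ones. These results determine the limits that band curvature places on Doppler cooling.
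\end{abstract}

\maketitle

\section{Introduction}

Isolated quantum gases let us watch thermal behavior emerge from unitary dynamics. A well-studied example is a one-dimensional condensate that is cut lengthwise into two halves. The relative phase of the halves evolves as a Luttinger liquid. After a sudden cut it settles into a prethermal state at temperature $T_0=g\rho/2$, where $g$ is the interaction strength and $\rho$ the density of each half~\cite{Bistritzer,Kitagawa,Gring}.

Richer behavior appears when the cut travels at a speed $v$ above the sound speed $c$~\cite{Chiral}. Agarwal, Dalla Torre, Schmiedmayer and Demler~\cite{Heat} showed that a finite condensate is then crossed by hot and cold `heat waves' at temperatures $T_0\eta$ and $T_0/\eta$, with $\eta=\sqrt{(v+c)/(v-c)}$. No single generalized Gibbs ensemble (GGE) describes the resulting pattern. As $v\to c$, the hot wave becomes a sonic boom and the rest of the system is left cold. This limit has since been developed into a method for preparing critical ground states~\cite{ABS,Mitra}. A related velocity threshold was found earlier in the Ising chain~\cite{DR}.

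The exact solutions in Refs.~\cite{Chiral,Heat,ABS,Mitra} rest on Lorentz symmetry, which is least reliable in the limit of greatest interest. A diverging Doppler factor pushes the hot phonons to wave numbers where any real spectrum bends. Reference~\cite{ABS} treats this effect by an estimate and by simulation, and simulations of spin models show departures from the relativistic predictions near $v=c$~\cite{Bernier}. To our knowledge, the heat waves have not been calculated exactly for a curved spectrum.

In this paper we give such a calculation, for a general dispersion relation, any speed, and a tanh-shaped knife of any width. The central result, Eq.~(\ref{eq:S2}), gives every Bogoliubov probability in closed form, however many modes the knife couples. It implies that a supersonic knife emits waves at
\begin{equation}
T_\pm=\tfrac14(v\pm c)\,\kappa ,
\label{eq:T}
\end{equation}
where $\kappa$ is the weighted mean of wave numbers in Eq.~(\ref{eq:kappa}). The ratio $T_+/T_-=\eta^2$ is therefore independent of the dispersion, whereas the relation $T_+T_-=T_0^2$ is special to a linear spectrum and a sharp knife. The sonic boom is absent both on a lattice and in a Bose gas, although the two approach $v=c$ in opposite ways. We also obtain the probability that the knife leaves the system unexcited, Eq.~(\ref{eq:Gamma}).

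Our method has several precedents. Sharp fronts in classical lattices were solved by Wiener--Hopf factorization by Slepyan~\cite{Slepyan}, and scalar factorization also underlies the spectral theory of singular integral operators~\cite{Pincus}. Tanh profiles are known to be solvable by hypergeometric functions for second-order equations~\cite{Eckart,Birrell} and for a fourth-order model of analogue Hawking radiation~\cite{Trevisan}. Products of sines like ours occur in the monodromy of such functions~\cite{Beukers}. Low-frequency temperatures of tanh form~\cite{Coutant}, and emission from steps in coherently coupled condensates~\cite{Berti}, have also been studied in analogue gravity. The solution below does not require a differential equation of finite order, and so covers lattices as well.

Throughout, we work within a quadratic theory and study the steady emission of a knife in an infinite system. Only Sec.~\ref{sec:local}, on finite systems, relies on a further approximation, namely the ray picture of Ref.~\cite{Heat}.

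\section{Model and solution}

We set $\hbar=k_B=1$ and describe the relative phase $\phi$ and its conjugate density $n$ by
\begin{align}
H(t)&=\frac12\int dx\,\big[\,nAn+\phi B\phi+J(x-vt)\,\phi^2\big],\nonumber\\
J(y)&=\frac{m^2}{1+e^{-y/w}} .
\label{eq:H}
\end{align}
The knife moves to the right and has width $w$; a sharp knife means the limit $w\to0$. The operators $A$ and $B$ multiply a plane wave by even functions $A(k)>0$ and $B(k)\ge0$. These are continuously differentiable, analytic except possibly at isolated points, and satisfy $A(0)=1$ and $B\simeq c^2k^2$ at small $k$. The frequencies behind and ahead of the knife are
\begin{equation}
\Omega_0=\sqrt{AB},\qquad \Omega_1=\sqrt{A(B+m^2)} .
\end{equation}

Three examples will be used.
\begin{itemize}
\item The Luttinger liquid has $A=1$ and $B=c^2k^2$. Reference~\cite{Heat} takes $w=0$ and $m=2g\rho$, so that $T_0=m/4$.
\item A harmonic chain, such as a Josephson-junction array, has $A=1$ and $B=4\sin^2(k/2)$, with $c$ and the lattice spacing set to one.
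\item A Bose gas with quantum pressure has $A=1+k^2/4$ and $B=k^2$, with $c$ and the atomic mass set to one. Here $\Omega_0$ is the Bogoliubov spectrum.
\end{itemize}

\subsection{Dynamics and scattering channels}

The equations $\dot\phi=An$ and $\dot n=-(B+J)\phi$ have solutions $\phi=e^{-iEt}f(y)$ with $y=x-vt$. A component $e^{iky}$ of $f$ has laboratory frequency $\omega=E+vk$. Eliminating $n$ gives
\begin{align}
&\big[D_0(-i\partial_y)+J(y)\big]f=0,\nonumber\\
&D_j(k)=\frac{\Omega_j(k)^2-(E+vk)^2}{A(k)},
\label{eq:mode}
\end{align}
so that $D_1=D_0+m^2$. On a lattice we solve Eq.~(\ref{eq:mode}) for all real $y$ and restrict $x$ to the integers. Then $k$ runs over the whole real axis, and $(E,k)$ and $(E-2\pi v,k+2\pi)$ label the same wave.

We assume that $|D_0|$ grows polynomially, and at least as $k^2$, at large $|k|$. We take $E$ such that the real zeros of $D_0$ and $D_1$ are finite in number, simple, and located at points of analyticity. In our examples this excludes only isolated values of $E$, and the Luttinger liquid at $v=c$.

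Zeros of $D_0$ are waves behind the knife, and zeros of $D_1$ are waves ahead of it. Together they are the endpoints of the set
\begin{equation}
\mathcal I=\{k:\ \Omega_0(k)<|E+vk|<\Omega_1(k)\},
\end{equation}
which consists of some number $M$ of bounded intervals. The sign $\sigma$ of $\omega$ is constant on each interval. We write $\mathcal I_\pm$ for the parts with $\sigma=\pm$.

The conserved Klein--Gordon norm is $i\int dx\,(\phi^*n-n^*\phi)$. A wave $Ce^{iky}$ has norm density $2\omega|C|^2/A$ and group velocity $v_g=\sigma\Omega_j'$. Its flux relative to the knife is
\begin{equation}
(v_g-v)\,\frac{2\omega}{A}\,|C|^2=D_j'(k)\,|C|^2 .
\label{eq:flux}
\end{equation}
Consider an interval with $\sigma=+$. At its left end, either $D_0'<0$ or $D_1'>0$. The wave is thus either behind the knife and slower than it, or ahead and faster, and in both cases it is outgoing. The right end is incoming, and the roles are exchanged for $\sigma=-$. Each interval therefore supplies one incoming channel, which we call $a$, and one outgoing channel, which we call $b$.

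No growing or bound mode can be attached to the knife, because the positive classical energy obeys $dH/dt=-\frac v2\int dx\,J'\phi^2\le0$. We study the usual in-vacuum~\cite{Birrell}, in which all waves approaching the knife are in their ground state.

\subsection{Eigenmodes in the frame of the knife}

We write $f=f_0+f_1$ with $f_1=Jf/m^2$. Then $f_1=e^{y/w}f_0$, and Eq.~(\ref{eq:mode}) reads $D_0f_0+D_1f_1=0$. We seek solutions that reduce to plane waves as $y\to\pm\infty$, up to square-integrable remainders.

The function $G(k)=\int dy\,e^{-iky}f_0(y)$ is analytic in the strip $0<\mathrm{Im}\,k<1/w$. Its values on the lower and upper edges are the Fourier transforms of $f_0$ and $f_1$. The mode equation becomes
\begin{equation}
D_0(k)\,G(k)+D_1(k)\,G(k+i/w)=0
\label{eq:strip}
\end{equation}
for real $k$. Simple poles of $G$ are allowed at the zeros $q$ of $D_0$, and at $p+i/w$ for the zeros $p$ of $D_1$. The amplitudes of the corresponding waves are $-i$ and $+i$ times the residues, respectively.

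To solve Eq.~(\ref{eq:strip}), we define
\begin{equation}
s(k)=\frac{\sinh\pi wk}{\pi w},\qquad
\ell(k)=\ln\left|\frac{D_1(k)}{D_0(k)}\right| ,
\end{equation}
and, inside the strip,
\begin{align}
X(k)&=\exp\Big[\frac{w}{2i}\int_{-\infty}^{\infty}\!du\;\ell(u)\coth\pi w(u-k)\Big],\nonumber\\
Z(k)&=X(k)\prod_r s(k-r)^{-1/2}.
\end{align}
The product runs over all $2M$ zeros. The integral converges, since $\ell(u)=O(u^{-2})$ and its singularities are logarithmic.

The kernel has period $i/w$, is imaginary for real arguments, and behaves as $1/[2\pi i(u-k)]$ near $u=k$. The Plemelj formulas~\cite{Gakhov} then give, for real $k$,
\begin{align}
X(k)&=|D_1/D_0|^{1/2}\,e^{i\chi(k)},\nonumber\\
X(k+i/w)&=|D_0/D_1|^{1/2}\,e^{i\chi(k)},
\label{eq:edges}
\end{align}
with the \emph{same} real phase $\chi$. The behavior of the dispersion away from the zeros will enter only through this phase.

The function $\ln|X|$ is the Poisson integral of the edge values $\pm\ell/2$, so $X$ and $1/X$ are bounded at large $|\mathrm{Re}\,k|$. By Schwarz reflection, $X$ is a nonvanishing analytic function times a power near each singular point. The power is $-1/2$ at $q$ and $p+i/w$, and $+1/2$ at $p$ and $q+i/w$. The square roots in $Z$ remove these branch points. Hence $Z$ has no zeros, has simple poles exactly where $G$ may have them, and decays as $e^{-M\pi w|\mathrm{Re}\,k|}$.

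On passing from the lower edge to the upper one, $s(k-r)^{1/2}$ gains a factor $i$ if $k>r$ and $-i$ if $k<r$. The ratio $D_0/D_1$ is positive to the right of all zeros and changes sign at each. The product of the $2M$ factors is therefore $(-1)^M\mathrm{sgn}(D_0/D_1)$. With Eq.~(\ref{eq:edges}) this gives
\begin{equation}
Z(k+i/w)=(-1)^M\,\frac{D_0(k)}{D_1(k)}\,Z(k).
\end{equation}
It follows that Eq.~(\ref{eq:strip}) is solved by
\begin{equation}
G=QZ,\qquad Q(k)=\sum_{j=0}^{M-1}c_j\,e^{(2j-M+1)\pi wk},
\label{eq:Q}
\end{equation}
for any constants $c_j$. Each such $G$ decays exponentially along the strip, so its inverse transform is a mode of the required kind.

There are no other modes. For any solution, $G/Z$ has no poles and continues across the edges to an entire function with $Q(k+i/w)=(-1)^{M-1}Q(k)$. It grows no faster than $e^{M\pi w|\mathrm{Re}\,k|}$, so its Fourier series in $\mathrm{Im}\,k$ contains only the terms in Eq.~(\ref{eq:Q}).

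\subsection{Bogoliubov coefficients}

Equation~(\ref{eq:edges}) fixes the moduli of the residues. At a zero $r$ of either kind,
\begin{equation}
|D_j'(r)|\,|\mathrm{Res}\,Z|^2=\frac{m^2}{\Pi_r},\quad
\Pi_r=\prod_{r'\ne r}|s(r-r')| .
\end{equation}
By Eq.~(\ref{eq:flux}), the flux-normalized amplitude in channel $r$ is $\psi_r=mQ(r)/\sqrt{\Pi_r}$, up to a phase that does not depend on $Q$.

The mode that enters through channel $a$ alone has $Q(k)=\prod_{a'\ne a}s(k-a')$. Forming $S_{ba}=\psi_b/\psi_a$, we find a Cauchy matrix,
\begin{align}
S_{ba}&=\frac{\xi_b\,\zeta_a}{s(b-a)},\qquad
|\xi_b|^2=\frac{\prod_{a'}|s(b-a')|}{\prod_{b'\ne b}|s(b-b')|},\nonumber\\
|\zeta_a|^2&=\frac{\prod_{b'}|s(a-b')|}{\prod_{a'\ne a}|s(a-a')|}.
\label{eq:S}
\end{align}
Equivalently,
\begin{equation}
|S_{ba}|^2=\prod_{a'\ne a}\left|\frac{s(b-a')}{s(a-a')}\right|\;
\prod_{b'\ne b}\left|\frac{s(a-b')}{s(b-b')}\right| .
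\label{eq:S2}
\end{equation}
The whole solution is thus fixed by the points where the line $\omega=E+vk$ crosses the curves $\pm\Omega_0$ and $\pm\Omega_1$.

Norm conservation provides a check. The function $Q(k)\overline{Q(\bar k)}/\prod_rs(k-r)$ has period $i/w$ and decays at infinity, so its residues in one period sum to zero. They equal $+|Q(r)|^2/\Pi_r$ at right endpoints of $\mathcal I$ and $-|Q(r)|^2/\Pi_r$ at left endpoints. Their vanishing sum is precisely $\sum_a\sigma_a|\psi_a|^2=\sum_b\sigma_b|\psi_b|^2$.

\subsection{Population of states}

On quantization, amplitudes with $\sigma=+$ become annihilation operators. Those with $\sigma=-$ become creation operators for quanta of momentum $-k$. The population of an outgoing mode is then
\begin{equation}
N_b=\sum_{a:\ \sigma_a=-\sigma_b}|S_{ba}|^2 .
\label{eq:N}
\end{equation}
When there is just one interval of each sign, $(b_+,a_+)$ and $(a_-,b_-)$, both outgoing modes have the population
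\begin{equation}
N=\frac{s(a_+-b_+)\,s(b_--a_-)}{s(a_+-a_-)\,s(b_+-b_-)} .
\label{eq:cross}
\end{equation}
For a sharp knife, this is simply a cross-ratio of four wave numbers.

The known results follow on taking a Luttinger liquid with $v>c=1$. The line $\omega=E+vk$ is then a line of fixed momentum $k'$ in the frame boosted by $1/v$. Differences of $k$ along it are $\gamma/v$ times differences of the boosted frequency, where $\gamma=(1-v^{-2})^{-1/2}$. The four boosted frequencies are $\pm|k'|$ and $\pm\Omega'$, with $\Omega'=\sqrt{k'^2+m^2}$. With $\tau=2w\gamma/v$, Eq.~(\ref{eq:cross}) becomes
\begin{equation}
N=\frac{\sinh^2[\pi\tau(\Omega'-|k'|)/2]}{\sinh(\pi\tau|k'|)\,\sinh(\pi\tau\Omega')},
\end{equation}
in agreement with Ref.~\cite{ABS}.

\section{Hot and cold waves and local prethermalization}

We now extract the temperatures that govern long-distance phase correlations. As in Ref.~\cite{Heat}, these are defined as the limit of $\Omega_0N$ for $k\to0$. We first derive Eq.~(\ref{eq:T}), then examine the sonic limit, and finally return to a finite condensate.

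\subsection{Temperatures of the two waves}

Long wavelengths correspond to $E\to0^+$. We assume that the nonzero roots at $E=0$ are simple.

For $v>c$, two outgoing zeros approach the origin, $b_\pm\simeq-E/(v\pm c)$. The first is a left-moving phonon of energy $cE/(v+c)$. The second is a right-moving phonon of energy $cE/(v-c)$. Their separation is $\delta\simeq2cE/(v^2-c^2)$. At $E=0$ the set $\mathcal I$ is symmetric, and its positive half has the form
\begin{equation}
(0,a_1)\cup(b_2,a_2)\cup\dots\cup(b_\nu,a_\nu).
\end{equation}

Let $\theta(k)=\tanh(\pi wk)/(\pi w)$, so that
\begin{equation}
s(k-k')=\cosh(\pi wk)\cosh(\pi wk')\,[\theta(k)-\theta(k')].
\end{equation}
Each zero occurs equally often in the numerator and denominator of Eq.~(\ref{eq:S2}), so the cosh factors cancel. Write $\alpha_i=\theta(a_i)$ and $\beta_i=\theta(b_i)$. For $b=b_+$ and $a=-a_i$, the four products in Eq.~(\ref{eq:S2}) tend to
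\begin{align}
\textstyle\prod_{a'\ne a}|\theta(b)-\theta(a')|&\simeq\textstyle\alpha_i\prod_{j\ne i}\alpha_j^2,\nonumber\\
\textstyle\prod_{a'\ne a}|\theta(a)-\theta(a')|&\simeq\textstyle2\alpha_i\prod_{j\ne i}|\alpha_i^2-\alpha_j^2|,\nonumber\\
\textstyle\prod_{b'\ne b}|\theta(a)-\theta(b')|&\simeq\textstyle\alpha_i\prod_{j\ge2}|\alpha_i^2-\beta_j^2|,\nonumber\\
\textstyle\prod_{b'\ne b}|\theta(b)-\theta(b')|&\simeq\textstyle\delta\prod_{j\ge2}\beta_j^2 .
\end{align}
The same limits hold for $b=b_-$ and $a=a_i$. Both phonons thus have the population $N\simeq\kappa/(2\delta)$, where
\begin{equation}
\kappa=\sum_{i=1}^{\nu}\lambda_i\alpha_i,\qquad
\lambda_i=\frac{\prod_{j\ge2}(1-\alpha_i^2/\beta_j^2)}{\prod_{j\ne i}(1-\alpha_i^2/\alpha_j^2)} .
\label{eq:kappa}
\end{equation}
Multiplying $N$ by the two phonon energies gives Eq.~(\ref{eq:T}), with $T_+$ belonging to the wave that follows the knife.

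The $\lambda_i$ are probabilities. They are positive because the $\alpha_j$ and $\beta_j$ interlace. They sum to one, as is seen by setting $z=0$ in the partial-fraction expansion
\begin{equation}
\frac{\prod_{j\ge2}(1-z/\beta_j^2)}{\prod_j(1-z/\alpha_j^2)}=\sum_i\frac{\lambda_i}{1-z/\alpha_i^2}.
\end{equation}
Thus $\kappa$ is a mean of the incoming wave numbers, each capped by the width of the knife, and
\begin{equation}
T_\pm\le\frac{v\pm c}{4\pi w}\tanh(\pi wa_\nu).
\label{eq:bound}
\end{equation}

The physical content is simple. The knife makes long-wavelength phonons in pairs, one moving each way, so the two waves have equal populations at a given $E$. The ratio of their temperatures is then the ratio of their energies, which is fixed by kinematics alone. The number of pairs is set by vacuum fluctuations at the \emph{finite} wave numbers $a_i$, and this is where the dispersion enters. For a sharp knife in a Luttinger liquid, $\kappa=a_1=m/\sqrt{v^2-c^2}$, and we recover $T_\pm=T_0\eta^{\pm1}$.

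For $v<c$, the two zeros near the origin bound a single interval with $\sigma=+$. The right-mover is now incoming, and hence empty. Every term in Eq.~(\ref{eq:N}) for the left-mover contains the factor $s(b-a')=O(E)$ from this interval, and no small denominator. Both temperatures therefore vanish for a subsonic knife.

\subsection{Fate of the sonic boom}

By Eq.~(\ref{eq:bound}), $T_+$ can diverge as $v\to c$ only if the knife is sharp and $a_\nu$ runs off to infinity. This is impossible if $\Omega_0/k$ and $\Omega_1/k$ tend, at large $k$, to a common limit other than $c$. That limit is zero on a lattice and infinite in a Bose gas. What replaces the boom is different in the two cases.

\emph{Harmonic chain.} For $v\ge1$, the line $E+vk$ crosses each of the four branches exactly once. All incoming waves come from the unsplit side, and Eq.~(\ref{eq:cross}) gives the entire spectrum. For $v>1$,
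\begin{equation}
T_\pm=\frac{v\pm1}{4\pi w}\tanh\pi wp,\quad v^2p^2=4\sin^2\frac p2+m^2,
\end{equation}
with $p>0$. A sharp knife has $T_+=[\Omega_1(p)+p]/4$. This increases with $p$, and so increases as the knife slows down. It saturates at $p_*/2$, where $p_*$ is the root at $v=1$, and drops discontinuously to zero for $v<1$. For small $m$, $p_*\simeq k_0\equiv(12m^2)^{1/4}$.

Although $T_-\to0$ as $v\to1$, the cold wave is not empty there. Take $v=1$ and $w=0$, and put $k=k_0z$ and $E=k_0^3\varepsilon/24$. As $m\to0$,
\begin{equation}
D_0/m^2\to-z^4-\varepsilon z,\qquad D_1/m^2\to1-z^4-\varepsilon z .
\end{equation}
If $z_1>0$ and $-z_2<0$ are the real roots of $z^4+\varepsilon z=1$, then Eq.~(\ref{eq:cross}) tends to
\begin{equation}
\mathcal N(\varepsilon)=\frac{z_1\,(z_2-\varepsilon^{1/3})}{(z_1+z_2)\,\varepsilon^{1/3}}>0 .
\end{equation}
The cold phonon has $|k|\simeq E/2$. By Fatou's lemma, the energy density $\epsilon_-=\int_{-\pi}^0\Omega_0N\,dk/2\pi$ of the cold wave obeys
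\begin{equation}
\liminf_{m\to0}\frac{\epsilon_-}{m^3}\ge\frac{\sqrt3}{192\pi}\int_0^\infty d\varepsilon\;\varepsilon\,\mathcal N(\varepsilon).
\end{equation}
The relativistic theory gives zero here~\cite{ABS}. The lattice thus places a floor under Doppler cooling.

\emph{Bose gas.} At $E=0$ and $v>1$, the nonzero roots of $D_0$ are $\pm k_c$, with $k_c=2\sqrt{v^2-1}$. The roots of $D_1$ solve
\begin{equation}
k^4-(k_c^2-m^2)k^2+4m^2=0 .
\end{equation}
They are real only above $v_L=1+m/2$, the Landau velocity of the unsplit gas. For $1<v<v_L$ we therefore have $\nu=1$ and $a_1=k_c$, so that
\begin{equation}
T_\pm=\frac{v\pm1}{4\pi w}\tanh\big(2\pi w\sqrt{v^2-1}\big).
\label{eq:Bose1}
\end{equation}
This is independent of $m$, and it \emph{vanishes} where the boom was expected. In this regime the pairs are seeded by short-wavelength vacuum fluctuations that overtake the knife from behind.

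For $v>v_L$ there are two positive roots $p_1<p_2$, with $p_1p_2=2m$ and $p_1^2+p_2^2=k_c^2-m^2$. Now $\nu=2$ and $(a_1,b_2,a_2)=(p_1,p_2,k_c)$. For a sharp knife, Eq.~(\ref{eq:kappa}) gives
\begin{equation}
T_\pm=\frac{(v\pm1)\,p_1}{4}\left[1+\frac{p_1^3\,(p_1^2+m^2)}{4m^2\,(k_c+p_1)}\right],
\end{equation}
which joins Eq.~(\ref{eq:Bose1}) continuously at $v_L$. As $v$ grows, $p_1$ falls and $k_c$ rises. Both the bracket and $(v+1)p_1=\Omega_1(p_1)+p_1$ then decrease. The hot wave is consequently hottest at $v_L$, where
\begin{equation}
T_+^{\max}=\tfrac18\sqrt m\,(m+4)^{3/2}.
\end{equation}

A microscopic tunnel coupling would also add $m^2/4$ to $A$ in the unsplit region. Like Ref.~\cite{Heat}, our model omits this term, so these formulas describe a real gas when $m\ll1$. In both the gas and the chain, the largest temperature is then of order $\sqrt m$, the geometric mean of the gap and the microscopic energy scale.

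\subsection{Local prethermalization}
\label{sec:local}

In a long but finite system, we may follow the emitted waves along rays, as in Ref.~\cite{Heat}. This neglects transients at the ends and assumes that the incoming channels stay empty. The assumption holds for the chain with $v>1$, where nothing is emitted ahead of the knife and nothing overtakes it. For the Bose gas it neglects fast waves that return to the knife after reflection.

Long-wavelength phonons travel at $\pm c$ whatever the dispersion. The space-time pattern found in Ref.~\cite{Heat} is therefore unchanged, and its regions have temperatures $T_+$, $T_-$ and $(T_++T_-)/2=v\kappa/4$. The hot and cold waves occupy fractions $(1-c/v)/2$ and $(1+c/v)/2$ of a round trip. The eigenmode populations, on which the GGE is built, then correspond to
\begin{equation}
T_f=\frac{(v^2-c^2)\,\kappa}{4v}=\frac{2T_+T_-}{T_++T_-}.
\end{equation}
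This harmonic mean differs from all three local temperatures. Within the ray picture, the failure of the GGE thus does not depend on Lorentz symmetry.

\section{Ground-state fidelity}

The Cauchy form of $S$ also determines the probability $e^{-\Gamma t}$ that the knife emits nothing during a long time $t$. The fidelity of the prepared ground state decays as $e^{-\Gamma L/v}$ with the length $L$ that has been split.

At each $E>0$, the transformation $S$ decomposes into independent two-mode squeezings. Their cosh factors are the singular values of the block $S_{++}$ between channels with $\sigma=+$. The probability of no emission is therefore $|\det S_{++}|^{-2}$. There are $t\,dE/2\pi$ independent sets of modes in an interval $dE$, so
\begin{equation}
\Gamma=\int\frac{dE}{2\pi}\,\ln|\det S_{++}|^2 .
\end{equation}
The range is $E>0$ in the continuum and $0<E<\pi v$ on a lattice.

We label the two ends of the $i$th interval by $a_i$ and $b_i$, and use Cauchy's identity
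\begin{equation}
\left|\det\frac{1}{s(b_i-a_j)}\right|
=\frac{\prod_{i<j}|s(b_i-b_j)\,s(a_i-a_j)|}{\prod_{i,j}|s(b_i-a_j)|}.
\end{equation}
On inserting Eq.~(\ref{eq:S}), every factor that involves only intervals with $\sigma=+$ cancels. We are left with
\begin{equation}
|\det S_{++}|^2=\prod_{\sigma_i=+}\ \prod_{\sigma_j=-}
\left|\frac{s(b_i-a_j)\,s(a_i-b_j)}{s(b_i-b_j)\,s(a_i-a_j)}\right| .
\end{equation}
Since $\partial_k\partial_{k'}\ln|s(k-k')|=1/s(k-k')^2$, this is equivalent to
\begin{equation}
\ln|\det S_{++}|^2=\int_{\mathcal I_+}\!dk\int_{\mathcal I_-}\!\frac{dk'}{s(k-k')^2}.
\end{equation}

The right side is even in $E$, so we may include negative $E$ and divide by two. We then change variables to $K=k-k'$, $\omega=E+vk$ and $\omega'=-(E+vk')$, which satisfy $\omega+\omega'=vK$. The result is
\begin{align}
\Gamma&=\frac1{4\pi}\int_0^\infty dK\,\frac{(\pi w)^2F(K)}{\sinh^2\pi wK},
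\label{eq:Gamma}\\
F(K)&=\int\! dk\!\int_{\Omega_0(k)}^{\Omega_1(k)}\!\!d\omega\!
\int_{\Omega_0(K-k)}^{\Omega_1(K-k)}\!\!d\omega'\,\delta(\omega+\omega'-vK).\nonumber
\end{align}
On a lattice, the equivalence of $(E,k)$ and $(E-2\pi v,k+2\pi)$ unfolds the $E$ integral and restricts $k$ to one Brillouin zone. The variable $K$ remains unrestricted and accounts for umklapp processes.

Equation~(\ref{eq:Gamma}) has a simple interpretation. The squared modulus of the Fourier transform of $J$ is $m^4/s(K)^2$. If we put $\omega=\sqrt{A(B+\mu)}$ with $0<\mu<m^2$, then $d\omega=A\,d\mu/2\omega$, and likewise for $\omega'$. The expression becomes the golden-rule rate of pair creation by the potential $J\phi^2/2$, with the squared mass of each partner averaged uniformly between $0$ and $m^2$. With this averaging, the golden rule is exact at every coupling. In particular, $\Gamma$ increases with $m$ and decreases with $w$. It vanishes when $v\le\inf_k\Omega_0(k)/|k|$, which is Landau's criterion.

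\subsection{Wide knives on a lattice}

For the chain, $F\le2\pi m$, and a wide knife probes only the smallest allowed $K$. When $vK<m$ the upper frequency limits play no role, and
\begin{equation}
F(K)=\int dk\,\big[vK-\Omega_0(k)-\Omega_0(K-k)\big]_+ ,
\end{equation}
where $[\,\cdot\,]_+$ denotes the positive part.

For $v>1$ this gives $F\simeq(v^2-1)K^2/2$ at small $K$. For $v=1$ the integrand is $[k^3+(K-k)^3]/24$ on $0<k<K$ to leading order, so $F\simeq K^4/48$. For $v<1$, the inequality $\Omega_0(k)+\Omega_0(K-k)\ge\Omega_0(K)$ shows that $F$ vanishes below the positive root $q_*$ of $2\sin(q_*/2)=vq_*$.

The integrals of $x^2/\sinh^2x$ and $x^4/\sinh^2x$ over $x>0$ are $\pi^2/6$ and $\pi^4/30$. As $w\to\infty$ at fixed $v$ and $m$, we therefore find
\begin{equation}
\Gamma\simeq
\begin{cases}
(v^2-1)/(48\,w), & v>1,\\[2pt]
1/(5760\,w^3), & v=1,
\end{cases}
\end{equation}
and $\Gamma=O(w\,e^{-2\pi wq_*})$ for $v<1$.

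The first line is also the relativistic result, and extrapolating it would suggest perfect fidelity at the speed of sound. On the lattice, a wide sonic knife instead keeps a fidelity of order one up to a length $L\sim5760\,w^3$. A subsonic knife does so over a length that is exponentially large in $w$.

\section{Conclusions}

We solved the steady unzipping of a one-dimensional condensate without using Lorentz symmetry. For a general dispersion, speed and knife width, the Bogoliubov matrix has Cauchy form, and its moduli depend only on the real wave numbers of the waves that meet at the knife. The relativistic results of Refs.~\cite{Heat,ABS} for the emitted waves are the special case of a linear spectrum.

The solution separates the general features of heat waves from those of the Luttinger approximation. The two waves and the ratio of their temperatures survive for a general dispersion. The sonic boom and perfect Doppler cooling do not. On a lattice, the hot temperature saturates at the speed of sound and the cold wave retains a finite energy. In a weakly tunnel-coupled Bose gas split by a sharp knife, the hot temperature rises from zero at the speed of sound and peaks at the Landau velocity of the unsplit gas. This non-monotonic dependence could be sought in the decay of phase correlations with the zipper proposed in Ref.~\cite{Chiral}.

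We have not treated phonon interactions, trapping potentials, or the finite-size revivals studied in Ref.~\cite{Heat}. Fermionic chains, and knives that couple to both phase and density, lead to matrix versions of Eq.~(\ref{eq:strip}). It would be interesting to know which of these also admit a solution in terms of real wave numbers alone.

\end{document}
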